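\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{The spectral dimension of quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best possible summability of an equivariant spectral triple on $G_q/K_q$, for every simply connected semisimple compact Lie group $G$ and every closed Poisson--Lie subgroup $K$. The answer is $\dim G/\tilde K$, where $\tilde K$ is the largest Poisson--Lie subgroup having the same intersection with the maximal torus as $K$. In particular, the eigenvalues can grow faster than every power only on quantum flag manifolds. Twisting in the sense of Connes and Moscovici does not change this: for any infinite dimensional ergodic action of a compact quantum group, the twist of an equivariant spectral triple must be an involution. For $q=1$ we prove the conjecture of Chakraborty and Pal that the spectral dimension of every homogeneous space of a compact Lie group is its dimension as a manifold.
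\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 17B37\\
{\bf Keywords.} Spectral triples, quantum homogeneous spaces, Pitman transform.

\section{Introduction}

In Connes' noncommutative geometry, the dimension of a space is read off from the growth of the eigenvalues of a Dirac operator. Two very different rates of growth have been met on quantum homogeneous spaces. The operators of Chakraborty \& Pal (\cite{cp1}) on $SU_q(2)$ and of Neshveyev \& Tuset (\cite{nt1}) on a general $G_q$ give the classical dimension. The operator of D\k{a}browski \& Sitarz (\cite{ds}) on the standard Podle\'s sphere has exponentially growing eigenvalues and gives dimension zero. So do its analogues on quantum projective spaces (\cite{dd}) and on a quantum flag manifold of rank two (\cite{ma}, \cite{dow}). One would like to know how much of this is dictated by the space.

Chakraborty \& Pal (\cite{cp2}) made the question precise by defining the \emph{spectral dimension} of an ergodic action. It is the infimum of all $p$ for which the $L_2$-space carries a $p$-summable equivariant spectral triple. They found the classical value for $SU_q(n)$ and the odd dimensional quantum spheres, and zero for the standard Podle\'s sphere. They also conjectured that a homogeneous space of a classical compact Lie group always has its usual dimension, and Saurabh (\cite{sa}) confirmed this for spheres. These computations rest on explicit bases, and as far as we know the general problem has remained open, for $q\neq1$ as well as for $q=1$.

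We solve it here for all the spaces $G_q/K_q$ with $K$ a closed Poisson--Lie subgroup. Such a subgroup is given by a set $S$ of simple roots and a group $L$ of weights orthogonal to $S$. Let $\tilde S$ consist of \emph{all} simple roots orthogonal to $L$. We prove that the spectral dimension is
\[
\#\{\mbox{roots outside the span of }\tilde S\}+\operatorname{rank}L .
\]
The lower bound holds in every covariant representation. Connes \& Moscovici (\cite{cm}) suggested that quantum groups might be better served by twisted spectral triples. We show in section~3 that, as long as equivariance and compactness of the resolvent are kept, the only possible twists are involutions. This holds for homogeneous spaces of arbitrary compact quantum groups. The last section contains a short proof of the conjecture for $q=1$.

The underlying idea comes from \cite{cp1}. There, boundedness of commutators is shown to control the jump of the eigenvalues across every step whose Clebsch--Gordan coefficient is not small, and global bounds are obtained by joining basis vectors through paths made of such steps. For general $G$ and $K$ we have no usable formulas for the coefficients. We therefore replace a step by an isometry with entries in the algebra, and a path by a product of these isometries. The main task, carried out in section~4, is to find one product of length $O(R)$ that takes all vectors in a ball of radius $R$ to nearly the same place. Section~5 shows that in the directions which these paths miss, the eigenvalues can indeed grow exponentially.

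Until section~6, the parameter $q$ lies in $(0,1)$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\section{Preliminaries}

Let $G$ be a simply connected semisimple compact Lie group, with maximal torus $T$, roots $\Phi$, simple roots $\alpha_i$ $(i\in I)$, fundamental weights $\omega_i$ and Weyl group $W$. Write $\rho=\sum\omega_i$, and let $w_0$ be the longest element of $W$. Fix any $W$-invariant inner product and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. For $G_q$ and $U_q(\mathfrak g)$ we follow \cite{nt3}. A module will mean a finite dimensional unitary module $V$ of type~1, or equivalently a unitary representation $u\in B(V)\ot C(G_q)$. Its matrix coefficients are $u_{f,v}=(f^*\ot1)u(v\ot1)$. The irreducible module of highest weight $\lambda$ is $V_\lambda$.

If $v$ has weight $\nu$, then
\begin{equation}\label{leib}
E_i(v\ot v')=E_iv\ot v'+q^{(\nu,\alpha_i)}v\ot E_iv' .
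\end{equation}
On a vector lying $l\geq1$ steps below the top and $l'$ steps above the bottom of an $\alpha_i$-string, $E_i^*E_i$ acts by $q_i^{l'-l+2}[l]_{q_i}[l'+1]_{q_i}\geq q_i$. Hence
\begin{equation}\label{dist}
\operatorname{dist}(z,\ker E_i)\leq q_i^{-1/2}\|E_iz\| .
\end{equation}
The coefficients of the $V_\lambda$ in orthonormal weight bases are orthogonal for the Haar state $h$, and
\begin{equation}\label{orth}
h(u_{f,v}^*u_{f,v})=q^{2(\rho,\operatorname{wt}f)}/\dim_qV_\lambda .
\end{equation}

Let $S\subset I$, and let $L$ be a group of weights orthogonal to $\alpha_i$ for all $i\in S$. Let $K\subset G$ be generated by the annihilator of $L$ in $T$ and the copies of $SU(2)$ attached to $S$. These are exactly the closed Poisson--Lie subgroups of $G$ (see \cite{nt2}). Denote by $V^K$ the span of the vectors in $V$ that have weight in $L$ and are killed by $E_i,F_i$ for $i\in S$. The coordinate algebra of $G_q/K_q$ is
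\[
\mathcal O(G_q/K_q)=\operatorname{span}\{u_{f,v}: f\in V,\ v\in V^K,\ V\mbox{ a module}\},
\]
and $C(G_q/K_q)$ is its closure. Put $\tilde S=\{i:(\alpha_i,L)=0\}$, and let $\tilde K\supset K$ be the subgroup given by $(\tilde S,L)$. With $\Phi_{\tilde S}$ the root system spanned by $\tilde S$, we write
\[
\tilde d=\dim G/\tilde K=|\Phi\setminus\Phi_{\tilde S}|+\operatorname{rank}L .
\]
Branching multiplicities do not depend on $q$. So Weyl's law for the Casimir operator on $G/\tilde K$ gives, for $R\geq1$,
\begin{equation}\label{weyl}
cR^{\tilde d}\leq\sum_{|\lambda|\leq R}\dim V_\lambda\,\dim V_\lambda^{\tilde K}\leq CR^{\tilde d}.
\end{equation}

Let $(\mathbf a,\mathbf c)$ be the first column of the fundamental representation of $SU_{q_i}(2)$. Restriction to this subgroup, followed by
\[
\mathbf a\,e_k=(1-q_i^{2k})^{1/2}e_{k-1},\qquad \mathbf c\,e_k=q_i^ke_k ,
\]
defines a representation $\pi_i$ of $C(G_q)$ on $\ell_2(\N)$, $\N=\{0,1,\dots\}$. Tensor products of representations of $C(G_q)$ are formed using the coproduct. For a reduced expression $w=s_{i_m}\cdots s_{i_1}$, put
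\[
\pi_w=\pi_{i_m}\ot\cdots\ot\pi_{i_1},\qquad \gamma_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}.
\]
We say that a representation has \emph{type $w$} if it is equivalent to $\pi_w\ot\theta$, where $\theta$ factors through $C(T)$. We need the following results of Soibelman and of Stokman \& Dijkhuizen (see \cite{ks}, \cite{sd}, \cite{nt2}).
\begin{enumerate}
\item[(R1)] Every representation of $C(G_q)$ is a direct sum over $w\in W$ of representations of type $w$, and different types are disjoint. The tensor product of representations of types $w$ and $w'$ has type $ww'$ if the lengths add up. The GNS representation $\Lambda_i$ of the Haar state $h_i$ of $SU_{q_i}(2)$, viewed as a state on $C(G_q)$, has type $s_i$.
\item[(R2)] Let $L=0$, and let $w$ be the shortest element of $w_0W_S$. Then $\pi_w$ is faithful on $C(G_q/K_q)$, and the $\gamma_j$ are the positive roots outside $\Phi_S$. Put $\lambda=\sum_{i\notin S}\omega_i$ and $b_S=u_{f,v}^*u_{f,v}$, where $v,f\in V_\lambda$ are unit vectors of highest and lowest weight. Then $b_S\in\mathcal O(G_q/K_q)$ and
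\[
\pi_w(b_S)e_k=q^{2\sum_j(\lambda,\gamma_j)k_j}e_k,\qquad k\in\N^m .
\]
\item[(R3)] For weight vectors $f,v$ in any module, $b_\emptyset\,u_{f,v}=q^{2(\rho,\,w_0\operatorname{wt}f-\operatorname{wt}v)}u_{f,v}\,b_\emptyset$.
\end{enumerate}

The unitary $U_i=(\id\ot\pi_i)(u)$ on $V\ot\ell_2(\N)$ changes the index $k$ by at most the length of the longest $\alpha_i$-string in $V$. We will need its action on extremal vectors. For a weight $\nu$, let $v_\nu$ be a unit vector of weight $\nu$ in the irreducible module whose highest weight lies in $W\nu$. Note that $v_\nu$ is $\tilde K$-invariant when $\nu\in L$. Put $d=\langle\nu,\alpha_i^\vee\rangle$. The $\alpha_i$-string through $v_\nu$ has an orthonormal weight basis $v_\nu=v^{(0)},\dots,v^{(|d|)}=v_{s_i\nu}$, and
\begin{equation}\label{site}
U_i(v_\nu\ot e_k)=\sum_{l=0}^{|d|}c_l(k)\,v^{(l)}\ot e_{k-d+l\operatorname{sgn}d}.
\end{equation}
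For $d\geq0$, the terms $l=0$ and $l=d$ come from $\mathbf a^d$ and, up to a phase, $\mathbf c^d$. For $d<0$, the term $l=0$ comes from $(\mathbf a^*)^{|d|}$. Therefore
\begin{equation}\label{coef}
1-|c_0(k)|^2\leq Cq_i^{2k},\qquad
\inf_k|c_0(k)|>0\ \mbox{ if }d<0,\qquad
|c_d(k)|=q_i^{dk}\ \mbox{ if }d>0 .
\end{equation}

\section{Equivariant spectral triples}

In this section $\mathbb G$ is any compact quantum group, and $\tau:A\to C(\mathbb G)\ot A$ is an ergodic action on a unital $C^*$-algebra. Let $\cA$ be the sum of the spectral subspaces. Each of these is finite dimensional, and the unique invariant state, again denoted by $h$, is faithful on $\cA$ (\cite{bo}).

A covariant representation consists of a unital representation of $A$ on $\cH\neq0$ and a unitary representation $X\in M(C(\mathbb G)\ot\mathcal K(\cH))$ of $\mathbb G$ with $\tau(a)=X^*(1\ot a)X$. An \emph{equivariant spectral triple} is given by a self-adjoint operator $D$ on $\cH$ with compact resolvent, commuting with $X$, such that each $a\in\cA$ preserves the domain of $D$ and $[D,a]$ is bounded. It is \emph{$p$-summable} if $(1+D^2)^{-p/2}$ is of trace class. We write $N_D(R)$ for the number of eigenvalues in $[-R,R]$, counted with multiplicity. The spectral dimension is the infimum of those $p$ that occur in the GNS representation of $h$.

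We use two standard facts about a bounded operator $a$ such that $a$ and $a^*$ preserve the domain of $D$ and $[D,a]$ is bounded. Holomorphic functions of $a$ have the same properties, and $[(1+D^2)^{s/2},a]$ is bounded for $0<s<1$.

\begin{lem}\label{omega}
After replacing $(\cH,D)$ by a finite multiple, with a suitable $X$, we may assume that $D$ has a $\mathbb G$-invariant unit eigenvector $\Omega$. Its vector state on $A$ is $h$.
\end{lem}
\begin{proof}
An eigenspace of $D$ is a finite dimensional representation of $\mathbb G$. Let $Y$, acting on $M$, be its conjugate. On $\cH\ot M$, the representation $Y_{13}X_{12}$ still implements $\tau$ and commutes with $D\ot1$. It has an invariant vector in the corresponding eigenspace. The state defined by an invariant vector is invariant.
\end{proof}

This change multiplies $N_D$ by a constant, and we make it from now on. For a finite dimensional unitary representation $u$ of $\mathbb G$ on $V$, put
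\[
F(V)=\{J\in V\ot\cA:\ (\id\ot\tau)J=u_{12}J_{13}\}.
\]
We regard such a $J$ as a column, that is, an operator from $\cH$ to $V\ot\cH$. The entries of these columns span $\cA$. For $J,J'\in F(V)$, the element $J^*J'$ is invariant, hence a scalar. So $F(V)$ is a Hilbert space whose unit vectors are isometries. For $G_q/K_q$, it consists of the columns
\[
J_v=u(v\ot1),\qquad v\in V^K .
\]

We write $D$ for $1\ot D$ as well, and $JJ'$ for $J_{13}J'_{23}\in F(V\ot V')$. Thus $J_vJ_{v'}=J_{v\ot v'}$. For isometric columns,
\begin{equation}\label{chain}
\|[D,JJ']\|\leq\|[D,J]\|+\|[D,J']\| .
\end{equation}
This takes the place of summing differences along a path in \cite{cp1}. Next, $J$ intertwines $X$ with the representation $X_{23}u_{12}$ on $V\ot\cH$. Let $\mathcal E$ be the projection onto the invariant vectors of the latter. Then $\mathcal E$ commutes with $D$, and
\begin{equation}\label{avg}
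\mathcal E\,Ja\Omega=h(a)\,J\Omega,\qquad a\in A .
\end{equation}

A \emph{twisted} equivariant spectral triple is defined by requiring $Da-\sigma(a)D$ to be bounded instead of $[D,a]$. As in \cite{cm}, $\sigma$ is an automorphism of the algebra $\cA$ with $\sigma(a^*)=\sigma^{-1}(a)^*$. Lemma~\ref{omega} applies to these triples too.

\begin{thm}\label{twist}
If $\cA$ is infinite dimensional, then the twist of every twisted equivariant spectral triple on $\cA$ satisfies $\sigma^2=\id$. In particular, a twist with positive eigenvalues, such as a power of the modular automorphism, must be trivial.
\end{thm}
\begin{proof}
We first show that $\sigma$, applied to the entries, preserves $F(V)$. For a bounded $Y:\cH\to V\ot\cH$, put
\[
Y^\natural=(\id\ot h\ot\id)(u_{12}^*X_{23}^*Y_{13}X_{23}).
\]
This operation is contractive, commutes with multiplication on either side by bounded functions of $D$, and projects $V\ot\cA$ onto $F(V)$. Let $J\in F(V)$. Applying it to $DJ-\sigma(J)D$, cut down by spectral projections of $D$, we find that $DJ-\sigma(J)^\natural D$ is bounded. So $ZD$ is bounded, where $Z=\sigma(J)-\sigma(J)^\natural$. Averaging $DZ^*ZD$ in the same way shows that $h(Z^*Z)D^2$ is bounded. But $D$ is unbounded, since $\cA\Omega$ is infinite dimensional. Hence $Z=0$.

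For $J,J'\in F(V)$ we now have $\sigma(J)^*J'=\sigma^{-1}(J^*\sigma(J'))=J^*\sigma(J')$. Thus $\sigma$ preserves every spectral subspace and is diagonalizable there, with real eigenvalues. If $\sigma(a)=ta$, then $\sigma(a^*)=t^{-1}a^*$. So unless $\sigma^2=\id$, there is an isometric column $J$ with $\sigma(J)=tJ$ and $0<|t|<1$. Then
\[
\|DJ^n\Omega\|\leq|t|\,\|DJ^{n-1}\Omega\|+\|DJ-tJD\| ,
\]
so the unit vectors $J^n\Omega$ satisfy $\|DJ^n\Omega\|\leq C$ for all $n$. None of them is killed by the spectral projection of $D$ for $[-2C,2C]$. The range of this projection contains only finitely many irreducible representations of $\mathbb G$. Let $\cA_1$ be the sum of the corresponding spectral subspaces of $\cA$. For every $n$, some entry of $J^n$ has a nonzero component in $\cA_1$. Hence every $t^n$ is an eigenvalue of $\sigma$ on the finite dimensional space $\cA_1$, which is absurd.
\end{proof}

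\begin{rem}\label{untwist}
An involutive twist cannot improve summability. If $Da+aD$ is bounded, apply the standard fact above to $D\oplus(-D)$ and an off-diagonal copy of $a$. It follows that $(1+D^2)^{s/2}$ defines an ordinary equivariant spectral triple for every $s\in(0,1)$. Note also that the twisted operator of Kaad \& Senior (\cite{kse}) on $SU_q(2)$ does not conflict with the theorem, since its resolvent is compact only in a semifinite sense.
\end{rem}

\section{The lower bound}

We return to $G_q/K_q$. This section is devoted to the following result.

\begin{thm}\label{lower}
Every equivariant spectral triple on $\mathcal O(G_q/K_q)$ satisfies $N_D(R)\geq cR^{\tilde d}$ for all large $R$.
\end{thm}

Restricting the triple to the subalgebra $\mathcal O(G_q/\tilde K_q)$, we may assume that $S=\tilde S$. We may also assume that $L\neq0$, since otherwise $\tilde d=0$. Choose $\mu\in L$ with $(\mu,\alpha_i)\neq0$ for all $i\notin S$. Let $V$ be the sum of the irreducible modules containing $v_\mu$ and $v_{-\mu}$, without repetition. Let $w=s_{i_m}\cdots s_{i_1}$ be the shortest element of $w_0W_S$, and write $\pi=\pi_w$.

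Consider a word $\mathbf v=v_{\nu_N}\ot\cdots\ot v_{\nu_1}$ with all $\nu_t=\pm\mu$. In $V^{\ot N}\ot\ell_2(\N)^{\ot m}$, we call the copies of $V$ \emph{letters} and the copies of $\ell_2(\N)$ \emph{sites}. The index $k$ of a basis vector at a site is its \emph{load}. Let $U_{j,t}$ be $U_{i_j}$ acting on letter $t$ and site $j$. Then $\pi(J_{\mathbf v})\xi$ is obtained from $\mathbf v\ot\xi$ by applying all the $U_{j,t}$. Any order is allowed in which each letter meets the sites in increasing order and each site meets the letters in increasing order.

By (\ref{site}) and (\ref{coef}), a heavily loaded site lets $v_\nu$ pass almost unchanged. An empty site reflects it to $v_{s_i\nu}$ when $d>0$. On a large scale, this behaviour is described by Pitman transforms. For a continuous piecewise linear path $x$ in the real span of the weights, with $x(0)=0$, define $x_0=x$ and
\[
r_j(s)=\max_{s'\leq s}\langle x_{j-1}(s'),\alpha_{i_j}^\vee\rangle,\qquad x_j=x_{j-1}-r_j\alpha_{i_j},\qquad 1\leq j\leq m .
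\]
Thus $x_j'=x_{j-1}'$ where $r_j$ is constant, and $x_j'=s_{i_j}x_{j-1}'$ where $r_j$ increases. We use the following consequence of the formula of Biane, Bougerol \& O'Connell for iterated Pitman transforms (\cite{bbo}, section~3, applied to $-x$). For each $j$ and each $i\in I$, there is a finite set $\Sigma$ of finite sequences in $I$, independent of $x$, such that
\begin{equation}\label{bbo}
\sum_{l\leq j,\ i_l=i}r_l(s)=\max_{(a_1,\dots,a_g)\in\Sigma}\ \ \max_{s\geq t_1\geq\cdots\geq t_g\geq0}\ \sum_{l=1}^g\langle x(t_l),\alpha_{a_l}^\vee\rangle .
\end{equation}

\begin{lem}\label{path}
There exist a path $x$ on an interval $[0,M]$ and times $0<\theta_1<\cdots<\theta_m<M$ with the following properties. The number $M$ and the breakpoints of $x$ are integers, $x'=\pm\mu$, and $r_j$ is strictly increasing near $\theta_j$ for each $j$.
\end{lem}
\begin{proof}
Let $y$ run through $0\to\mu\to-\mu\to0$ a number of times exceeding the lengths of all the sequences in (\ref{bbo}). At the endpoint of $y$, the inner maximum in (\ref{bbo}) is $\sum_l|\langle\mu,\alpha_{a_l}^\vee\rangle|$. The same is true for the straight segment from $0$ to the dominant weight $\mu^+=\sum_i|\langle\mu,\alpha_i^\vee\rangle|\,\omega_i$. So the two paths have the same final values of all the $r_j$. For the segment, these values are $\langle\mu^+,\gamma_j^\vee\rangle$. They are positive because $\gamma_j\notin\Phi_S$.

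Let $x$ be the concatenation of $m$ copies of $y$, dilated in space and time by positive integers $n_1<\cdots<n_m$, and put $n_0=0$. The map $x\mapsto r_j$ is positively homogeneous, commutes with reparametrization, and is Lipschitz for the supremum norm. Hence $r_j$ is $O(n_{j-1})$ at the start of the $j$th copy and $n_j\langle\mu^+,\gamma_j^\vee\rangle+O(n_{j-1})$ at its end. If the $n_j$ grow fast enough, the piecewise linear function $r_j$ therefore has positive slope somewhere in the $j$th copy.
\end{proof}

Fix this path, and choose the $\theta_j$ away from the breakpoints of $x_0,\dots,x_m$. For $n\geq1$, let $\mathbf v_n$ be the word of length $nM$ with $\nu_t=x'((t-\frac12)/n)$. Let $\mathcal F_R\subset\ell_2(\N)^{\ot m}$ be spanned by the basis vectors whose loads are all at most $R$. The basis vector with all loads zero is denoted by $e_0$.

\begin{lem}\label{empty}
Let $n\to\infty$ along a sequence, and let $\xi_n\in\mathcal F_{R_n}$ be unit vectors, with $R_n=o(n)$. Starting from $\mathbf v_n\ot\xi_n$, let all letters pass through sites $1,\dots,j-1$, and then let the first $\lfloor n\theta_j\rfloor$ letters pass through site $j$. In the resulting vector, the component with nonzero load at site $j$ tends to zero in norm.
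\end{lem}
\begin{proof}
Say that a sequence of vectors \emph{follows} a path $y$ if, after an error $o(1)$ in norm, letter $t$ is in the state $v_{y'(t/n)}$ for every $t$ such that $t/n$ lies outside an $o(1)$-neighbourhood of a fixed finite set. The vectors $\mathbf v_n\ot\xi_n$ follow $x_0$. Assume that the vectors obtained after the first $j-1$ sites follow $x_{j-1}$. We will show that those obtained after site $j$ follow $x_j$, and obtain the assertion about site $j$ on the way.

Put $i=i_j$ and $\kappa=r_j-\langle x_{j-1},\alpha_i^\vee\rangle\geq0$. Divide $[0,M]$ into finitely many intervals, inside each of which $x_{j-1}'$ is constant and $\kappa$ is either positive or identically zero. We treat the intervals in turn, maintaining that at a division point $s$ the load is $n\kappa(s)+o(n)$, up to an error $o(1)$ in norm. This holds for $s=0$. The $o(n)$ unspecified letters change the load by $o(n)$. So it remains to consider a run of letters all equal to $v_\nu$. Put $d=\langle\nu,\alpha_i^\vee\rangle$.

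Decompose the incoming vector according to the load $k$, and apply (\ref{site}) repeatedly. The resulting terms are indexed by $k$ and the successive values of $l$. They are mutually orthogonal, since the outgoing letters record the $l$'s, and these together with the final load determine $k$. Their squared norms are thus the path probabilities of a Markov chain with transition probabilities $|c_l(k)|^2$. We may discard any set of terms whose probability tends to zero. By (\ref{coef}), the following statements hold with probability tending to one.
\begin{enumerate}
\item If $d=0$, neither the letters nor the load change.
\item If $d<0$, the load never decreases, and at each step it increases with probability bounded below. So it exceeds $n^{1/4}$ after $n^{1/2}$ steps. From then on every step has $l=0$, because $nq_i^{2n^{1/4}}\to0$.
\item If $d>0$ and $\kappa>0$, every step has $l=0$ while the load exceeds $n^{1/4}$. This covers all but the last $o(n)$ letters of the run.
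\item If $d>0$ and $\kappa=0$, the load starts at $o(n)$ and never increases. While it is positive, it drops at each step with probability at least $1-q_i^2$. So it reaches $0$ after $o(n)$ steps. It then stays there, and all the remaining letters of the run leave as $v_{s_i\nu}$.
\end{enumerate}
In the first three cases $x_j'=\nu$ and $\kappa'=-d$. In the last one $x_j'=s_i\nu$ and $\kappa=0$. This proves both inductive claims. The time $\theta_j$ falls under the last case, and the lemma follows.
\end{proof}

The next proposition says that the word $\mathbf v_n$ erases the initial state of the sites. A qualitative property of this kind appears, under the name of asymptotic completeness, in the work of K\"ummerer \& Maassen on quantum Markov chains (\cite{km}). What matters here is the linear bound on the length.

\begin{prop}\label{erase}
For every $\delta>0$ there is a $C$ with the following property. For each integer $R\geq1$, there are a word $\mathbf v$ of length $N\leq CR$ and a linear map $\xi\mapsto Q_\xi$ from $\mathcal F_R$ to $B(V^{\ot N})$ such that
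\[
\|Q_\xi\|\leq\|\xi\|,\qquad\|\pi(J_{\mathbf v})\xi-(Q_\xi\ot1)\pi(J_{\mathbf v})e_0\|\leq\delta\|\xi\| .
\]
\end{prop}
\begin{proof}
Put $t_j=\lfloor n\theta_j\rfloor$. In the product defining $\pi(J_{\mathbf v_n})$, insert after each $U_{j,t_j}$ the projection onto load zero at site $j$. Call the result $J'$. Given $\varepsilon>0$, there is an integer $C_0$ such that
\[
\|(\pi(J_{\mathbf v_n})-J')|_{\mathcal F_R}\|\leq\varepsilon\qquad\mbox{for all $R\geq1$ and $n=C_0R$.}
\]
Indeed, counterexamples for $C_0=1,2,\dots$ would form a sequence contradicting lemma~\ref{empty}. Take $\mathbf v=\mathbf v_n$ with this $n$.

An inserted projection has rank one on its site, so it cuts the site into two copies. The old copy of site $j$ starts with its share of $\xi$, meets the letters $t\leq t_j$, and is then paired with the vector of load zero. The new copy starts with load zero and meets the letters $t>t_j$. Since $t_1\leq\cdots\leq t_m$, every letter meets all its new sites before any old one. We may therefore perform all the operations involving new sites first. They produce a unit vector $\Psi\in V^{\ot N}\ot\ell_2(\N)^{\ot m}$ that does not depend on $\xi$. The operations involving old sites then amount to an operator $A_\xi$ on $V^{\ot N}$, linear in $\xi$, with $\|A_\xi\|\leq\|\xi\|$. Thus
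\[
J'\xi=(A_\xi\ot1)\Psi .
\]
Write $A_0$ for $A_{e_0}$. As $\|(A_0\ot1)\Psi\|\geq1-\varepsilon$, we have $\|(A_0^*A_0\ot1)\Psi-\Psi\|^2\leq2\varepsilon$. So $(A_0^*\ot1)\pi(J_{\mathbf v})e_0$ is within $\varepsilon+\sqrt{2\varepsilon}$ of $\Psi$. The operators $Q_\xi=A_\xi A_0^*$ have the required properties once $2\varepsilon+\sqrt{2\varepsilon}\leq\delta$.
\end{proof}

We can now reach any vector of $\mathcal F_R$ approximately by going out from $e_0$ along $\mathbf v$ and coming back. This yields a linear bound on $D$.

\begin{prop}\label{linear}
There is a $C$ such that $\|DJ_z\Omega\|\leq C(1+|\lambda|)$ for every $\lambda$ and every unit weight vector $z\in V_\lambda^K$.
\end{prop}
\begin{proof}
Let $\cB\subset\mathcal O(G_q/K_q)$ be the subalgebra given by $(S,0)$. By (R2), the point $1$ is isolated in the spectrum of $b_S$. Let $e$ be the corresponding spectral projection. It lies in the closure of $\cB$, and $\pi(e)$ is the projection onto $\mathbb Ce_0$. We have $h(e)>0$, and $e\Omega$ lies in the domain of $D$. Faithfulness of $\pi$ gives $ea^*ae=\|\pi(a)e_0\|^2e$ for $a\in\cB$. Hence
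\begin{equation}\label{iso}
\|ae\Omega\|=h(e)^{1/2}\|\pi(a)e_0\|,\qquad a\in\cB .
\end{equation}

Apply proposition~\ref{erase} with $\delta=\frac12h(e)^{1/2}$. For $\xi\in\mathcal F_R$, put $a_\xi=J_{\mathbf v}^*(Q_\xi\ot1)J_{\mathbf v}$. This element lies in $\cB$, since the weights contributed by $J_{\mathbf v}$ and $J_{\mathbf v}^*$ cancel. By (\ref{chain}), $\|[D,J_{\mathbf v}]\|\leq CR$. Therefore
\begin{equation}\label{cheap}
\|\pi(a_\xi)e_0-\xi\|\leq\delta\|\xi\|,\qquad\|Da_\xi e\Omega\|\leq CR\|\xi\| .
\end{equation}

Let $V'$ be a module whose highest weights all have norm at most $R$, with orthonormal basis $(f_p)$. Let $V'_0$ be the weight zero part of $(V')^K$. For $z\in V_0'$, the vectors $\xi_p=\pi(u_{f_p,z})e_0$ lie in $\mathcal F_{CR}$, and $\sum\|\xi_p\|^2=\|z\|^2$. Using the construction above for $\mathcal F_{CR}$, put
\[
\zeta(z)=\sum_pf_p\ot a_{\xi_p}e\Omega .
\]
By (\ref{iso}) and (\ref{cheap}),
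\[
\|\zeta(z)-J_ze\Omega\|\leq\tfrac12h(e)\|z\|,\qquad\|D\zeta(z)\|\leq CR\|z\| .
\]
By Frobenius reciprocity, the invariant vectors in $V'\ot\overline{\cB\Omega}$ are the $J_{z'}\Omega$ with $z'\in V_0'$. So $\mathcal E\zeta(z)=J_{z'}\Omega$ defines a linear map $z\mapsto z'$ of $V_0'$. By (\ref{avg}), $\|z'-h(e)z\|\leq\frac12h(e)\|z\|$. The map is thus invertible, with inverse of norm at most $2/h(e)$. Since $\mathcal E$ commutes with $D$, we conclude that
\begin{equation}\label{zero}
\|DJ_{z'}\Omega\|\leq CR\|z'\|\qquad\mbox{for all }z'\in V_0' .
\end{equation}

Finally, let $z\in V_\lambda^K$ be a unit vector of weight $\chi\in L$. Write $-\chi$ as a sum of $O(|\lambda|)$ elements $\nu$ of a fixed finite symmetric generating set of $L$, and let $v$ be the tensor product of the corresponding $v_\nu$. By (\ref{chain}),
\[
\|DJ_z\Omega\|=\|J_vDJ_z\Omega\|\leq\|DJ_{v\ot z}\Omega\|+C|\lambda| .
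\]
Now apply (\ref{zero}) to $v\ot z$, with $R=O(1+|\lambda|)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{lower}]
Let $C$ be as in proposition~\ref{linear}, and let $\Pi$ be the spectral projection of $|D|$ for $[0,2C(1+R)]$. For $|\lambda|\leq R$, let $z$ run through an orthonormal weight basis of $V_\lambda^K$. The spaces $\{u_{f,z}\Omega:f\in V_\lambda\}$ are mutually orthogonal irreducible subrepresentations of $\cH$. By Schur's lemma, the compression of $\Pi$ to such a space is a scalar. This scalar is $\|\Pi J_z\Omega\|^2$, which is at least $3/4$. Hence
\[
\operatorname{Tr}\Pi\geq\tfrac34\sum_{|\lambda|\leq R}\dim V_\lambda\,\dim V_\lambda^K ,
\]
and the theorem follows from (\ref{weyl}).
\end{proof}

\section{Sharpness of the bound}

To show that $\tilde d$ cannot be improved, we need an operator that grows very fast along the fibres of $G/K\to G/\tilde K$. It will come from the following estimate, which has no classical counterpart. The proof combines Izumi's Poisson integral (\cite{iz}) with the device, going back to \cite{prv}, of tensoring with a large highest weight vector.

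\begin{prop}\label{gap}
There is a $c>0$ such that, for all but finitely many dominant weights $\nu$,
\[
\sum_{i\in I}\|E_iv\|^2\geq e^{c|\nu|}\|v\|^2\qquad\mbox{for all $v\in V_\nu$ of weight zero.}
\]
\end{prop}
\begin{proof}
For any module put $\Theta(a)=(\id\ot h)(u^*(1\ot a)u)$. A unit vector $z$ defines a state $\psi_z(a)=\langle\Theta(a)z,z\rangle$ on $C(G_q)$. We need two properties of these states.

Suppose first that $z$ is a weight vector with $E_iz=0$. Let $z=z^{(0)},\dots,z^{(d)}$ be an orthonormal weight basis of its $\alpha_i$-string. Invariance of $h$ gives $(\Theta\ot\id)\Delta(a)=u(\Theta(a)\ot1)u^*$. By the orthogonality relations for $SU_{q_i}(2)$,
\begin{equation}\label{dom}
\psi_z*h_i=\sum_{l=0}^d\frac{(1-q_i^2)\,q_i^{2l}}{1-q_i^{2d+2}}\,\psi_{z^{(l)}}\ \geq\ (1-q_i^2)\,\psi_z .
\end{equation}

Suppose next that $z\in V_\lambda$ has weight $\lambda-\beta$. Let $f\in V_\lambda$ be a unit vector of weight $w_0(\lambda-\gamma)$. By (\ref{orth}), $h(u_{f,z}^*u_{f,z})\leq q^{2(\rho,\gamma)}$. By (R3) and $0\leq b_\emptyset\leq1$,
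\[
u_{f,z}^*b_\emptyset u_{f,z}\leq\min\{1,q^{2(\rho,\beta-\gamma)}\}\,u_{f,z}^*u_{f,z}.
\]
Sum over an orthonormal weight basis. With $\mathcal P$ denoting Kostant's partition function, we get
\begin{equation}\label{deep}
\psi_z(b_\emptyset)\leq\sum_\gamma\mathcal P(\gamma)\min\{q^{2(\rho,\gamma)},q^{2(\rho,\beta)}\}.
\end{equation}
Since $\mathcal P$ grows polynomially, the right hand side tends to zero as $|\beta|\to\infty$.

Now assume that the proposition is false. Then there are weights $\nu_n$ with $|\nu_n|\geq n$, and unit vectors $y_n\in V_{\nu_n}$ of weight zero, such that $\|E_iy_n\|\leq e^{|\nu_n|/n}$ for all $i$. Put
\[
k_n=\lceil|\nu_n|/\sqrt n\,\rceil,\qquad z_n=v_{k_n\rho}\ot y_n ,
\]
and let $\psi$ be a weak$^*$ limit point of the states $\psi_{z_n}$.

By (\ref{leib}), $\|E_iz_n\|=q_i^{k_n}\|E_iy_n\|\to0$. By (\ref{dist}), $z_n$ is within $o(1)$ of a unit weight vector in $\ker E_i$. So (\ref{dom}) gives $(1-q_i^2)\psi\leq\psi*h_i$. It follows that the GNS representation $\pi_\psi$ is contained in $\pi_\psi\ot\Lambda_i$, for every $i$. Tensoring a representation of type $w$ with $\Lambda_i$ gives type $ws_i$ if $ws_i>w$. Otherwise it gives type $w$, by (R1) and the fact that $\pi_i\ot\Lambda_i$ is a multiple of $\Lambda_i$. So every type $w$ occurring in $\pi_\psi$ satisfies $ws_i<w$ for all $i$, which means that $w=w_0$. By (R2), $\pi_\psi(b_\emptyset)$ is then injective. Thus $\psi(b_\emptyset)>0$.

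On the other hand, every summand $V_\lambda$ of $V_{k_n\rho}\ot V_{\nu_n}$ satisfies $|\lambda-k_n\rho|\geq|\nu_n|-2k_n|\rho|$, which tends to infinity. The state $\psi_{z_n}$ is a convex combination of the states defined by the normalized components of $z_n$ in these summands. So (\ref{deep}) gives $\psi(b_\emptyset)=0$, a contradiction.
\end{proof}

\begin{thm}\label{upper}
There is an equivariant spectral triple on $L_2(G_q/K_q)$ with $N_D(R)\leq CR^{\tilde d}(\log R)^C$ for all large $R$.
\end{thm}
\begin{proof}
By (\ref{orth}), $L_2(G_q/K_q)=\bigoplus_\lambda\bar V_\lambda\ot V_\lambda^K$, where $G_q$ acts on the first factors and the second factors carry their usual inner products. Let $D_0$ act by $\lceil|\lambda|\rceil$ on the summand $\lambda$. Multiplication by an element of $\mathcal O(G_q/K_q)$ changes this integer by a bounded amount, so $D_0$ has bounded commutators.

For $i\in\tilde S$, put $\partial_iu_{f,v}=u_{f,E_iv}$. Since $(\alpha_i,L)=0$, equation~(\ref{leib}) shows that $\partial_i$ is a derivation from $\mathcal O(G_q/K_q)$ to $\mathcal O(G_q)$. Let
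\[
\partial=(\partial_i)_{i\in\tilde S}:L_2(G_q/K_q)\longrightarrow L_2(G_q)^{\oplus\tilde S}.
\]
Then $\partial a-a\partial$ is multiplication by $\partial(a)$, which is bounded. So the self-adjoint operator $\left(\begin{smallmatrix}0&\partial^*\\ \partial&0\end{smallmatrix}\right)$ has bounded commutators with the algebra, and hence so does $(1+\partial^*\partial)^{1/4}$. Put
\[
D=D_0+(1+\partial^*\partial)^{1/4}.
\]
The two summands are positive and equivariant, and they commute.

It remains to count eigenvalues. Decompose $V_\lambda$ into isotypic components for the subalgebra of $U_q(\mathfrak g)$ attached to $\tilde S$. This induces a decomposition of $V_\lambda^K$, which is preserved by $\partial^*\partial$. Vectors of $V^K_\lambda$ have weight zero for this subalgebra. So the components are labelled by $\tilde S$-dominant elements $\nu$ of the root lattice of $\tilde S$. By proposition~\ref{gap}, applied to the diagram $\tilde S$, eigenvalues of $D$ that are at most $R$ can occur only when $|\lambda|\leq R$ and $|\nu|\leq C\log R$.

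The dimensions of these components may be computed at $q=1$. Let $M_\nu$ be the irreducible $G$-module containing $v_\nu$. The component labelled $\nu$ lies in a sum of copies of the irreducible $\tilde K$-module generated by $v_\nu\in M_\nu$. Its dimension is therefore at most $\dim M_\nu\cdot\dim(M_\nu^*\ot V_\lambda)^{\tilde K}$. By Frobenius reciprocity,
\[
\sum_{|\lambda|\leq R}\dim V_\lambda\,\dim(M_\nu^*\ot V_\lambda)^{\tilde K}
\leq\dim M_\nu\sum_{|\lambda'|\leq R+|\nu|}\dim V_{\lambda'}\,\dim V_{\lambda'}^{\tilde K}.
\]
Both $\dim M_\nu$ and the number of relevant $\nu$ are bounded by powers of $\log R$. The estimate now follows from (\ref{weyl}).
\end{proof}

Theorems~\ref{twist}, \ref{lower} and \ref{upper}, together with remark~\ref{untwist}, give our main result.

\begin{thm}\label{main}
For every closed Poisson--Lie subgroup $K$ of $G$ and every $q\in(0,1)$, the spectral dimension of $G_q/K_q$ is
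\[
\dim G/\tilde K=|\Phi\setminus\Phi_{\tilde S}|+\operatorname{rank}L .
\]
The value is unchanged if one allows arbitrary covariant representations, or twisted spectral triples.
\end{thm}

\begin{cor}
The spectral dimension of $G_q/K_q$ equals $\dim G/K$ if and only if no simple root outside $S$ is orthogonal to $L$. It is zero if and only if $L=0$, that is, if and only if $G_q/K_q$ is a quantum flag manifold.
\end{cor}

The first case covers $G_q$ itself and its quotients by the semisimple parts of Levi subgroups, such as the complex and quaternionic quantum Stiefel manifolds. Intermediate values also occur. Take $G=SU(3)$, $S=\emptyset$ and $L=\mathbb Z\mu$ with $\mu\neq0$, so that $G/K$ is a seven dimensional Aloff--Wallach space. The spectral dimension is $5$ if $\mu$ is a multiple of $\omega_1$ or $\omega_2$, and $7$ otherwise. The weights $\omega_1$ and $\omega_2-\omega_1$ are conjugate under $W$. So two quantizations of the same homogeneous space, with the same $G_q$ acting, can have different spectral dimensions.

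\begin{rem}
The definition of spectral dimension places no condition on the $K$-homology class, and the operator in theorem~\ref{upper} is positive. We do not determine which nonzero classes can be represented in dimension $\tilde d$. The lower bound applies to all of them.
\end{rem}

\section{The case $q=1$}

Now let $G$ be any compact Lie group, $K$ any closed subgroup, and $d=\dim G/K$. The algebra $\cA$ consists of the representative functions on $G/K$. Here the paths of section~4 can be replaced by one-parameter groups of unitaries, and the proof is short. Once lemma~\ref{omega} is available, the lower bound is close to the estimates of Voiculescu (\cite{vo}) and Connes (\cite{co}) for commuting operators with absolutely continuous spectrum. We give a direct argument.

\begin{thm}
Every equivariant spectral triple on $G/K$ satisfies $N_D(R)\geq cR^d$ for all large $R$. The spectral dimension of $G/K$ is $d$.
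\end{thm}
\begin{proof}
Let $\Omega$ be as in lemma~\ref{omega}, and identify $\overline{\cA\Omega}$ with $L_2(G/K)$. Choose real functions $a_1,\dots,a_n\in\cA$ that define a smooth embedding $a$ of $G/K$ in $\mathbb R^n$. For $t\in\mathbb R^n$, put $\xi_t=e^{it\cdot a}\Omega$. Duhamel's formula gives $\|[D,e^{it\cdot a}]\|\leq C|t|$, so $\|D\xi_t\|\leq C(1+|t|)$.

Let $R\geq1$. Average the rank one projections onto the $\xi_t$ over the centred Gaussian measure with covariance $R^2$ times the identity. The result is a positive operator $\varrho$ of trace one on $L_2(G/K)$, with kernel
\[
\exp\bigl(-\tfrac12R^2|a(x)-a(y)|^2\bigr).
\]
Since $a$ is an embedding, Schur's test gives $\|\varrho\|\leq CR^{-d}$. The Gaussian mean of $\|D\xi_t\|^2$ is at most $C_1^2R^2$ for some constant $C_1$. Hence the spectral projection $\Pi$ of $|D|$ for $[0,2C_1R]$ satisfies
\[
\tfrac34\leq\operatorname{Tr}(\Pi\varrho)\leq CR^{-d}\operatorname{Tr}\Pi .
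\]
This proves the lower bound.

For the upper bound, take the square root of $1$ plus the Laplacian of an invariant Riemannian metric. It is an equivariant pseudodifferential operator of order one, so it has bounded commutators with $\cA$. By Weyl's law it is $p$-summable for every $p>d$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bbo} P. Biane, P. Bougerol, N. O'Connell: Littelmann paths and Brownian paths, \emph{Duke Math. J.} 130 (2005).
\bibitem{bo} F. Boca: Ergodic actions of compact matrix pseudogroups on $C^*$-algebras, \emph{Ast\'erisque} 232 (1995).
\bibitem{cp1} P. S. Chakraborty, A. Pal: Equivariant spectral triples on the quantum $SU(2)$ group, \emph{$K$-Theory} 28 (2003).
\bibitem{cp2} P. S. Chakraborty, A. Pal: An invariant for homogeneous spaces of compact quantum groups, \emph{Adv. Math.} 301 (2016).
\bibitem{co} A. Connes: The action functional in non-commutative geometry, \emph{Comm. Math. Phys.} 117 (1988).
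\bibitem{cm} A. Connes, H. Moscovici: Type III and spectral triples, in \emph{Traces in number theory, geometry and quantum fields}, Vieweg, 2008.
\bibitem{ds} L. D\k{a}browski, A. Sitarz: Dirac operator on the standard Podle\'s quantum sphere, \emph{Banach Center Publ.} 61 (2003).
\bibitem{dd} F. D'Andrea, L. D\k{a}browski: Dirac operators on quantum projective spaces, \emph{Comm. Math. Phys.} 295 (2010).
\bibitem{dow} F. D\'iaz Garc\'ia, R. \'O Buachalla, E. Wagner: A Dolbeault--Dirac spectral triple for the $B_2$-irreducible quantum flag manifold, arXiv:2109.09885.
\bibitem{iz} M. Izumi: Non-commutative Poisson boundaries and compact quantum group actions, \emph{Adv. Math.} 169 (2002).
\bibitem{kse} J. Kaad, R. Senior: A twisted spectral triple for quantum $SU(2)$, \emph{J. Geom. Phys.} 62 (2012).
\bibitem{ks} L. I. Korogodski, Y. S. Soibelman: \emph{Algebras of functions on quantum groups, Part I}, Amer. Math. Soc., 1998.
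\bibitem{km} B. K\"ummerer, H. Maassen: A scattering theory for Markov chains, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 3 (2000).
\bibitem{ma} M. Matassa: The Parthasarathy formula and a spectral triple for the quantum Lagrangian Grassmannian of rank two, arXiv:1810.06456.
\bibitem{nt1} S. Neshveyev, L. Tuset: The Dirac operator on compact quantum groups, \emph{J. Reine Angew. Math.} 641 (2010).
\bibitem{nt2} S. Neshveyev, L. Tuset: Quantized algebras of functions on homogeneous spaces with Poisson stabilizers, \emph{Comm. Math. Phys.} 312 (2012).
\bibitem{nt3} S. Neshveyev, L. Tuset: \emph{Compact quantum groups and their representation categories}, Soc. Math. France, 2013.
\bibitem{prv} K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan: Representations of complex semi-simple Lie groups and Lie algebras, \emph{Ann. of Math.} 85 (1967).
\bibitem{sa} B. Saurabh: Spectral dimension of spheres, \emph{Comm. Algebra} 48 (2020).
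\bibitem{sd} J. V. Stokman, M. S. Dijkhuizen: Quantized flag manifolds and irreducible $*$-representations, \emph{Comm. Math. Phys.} 203 (1999).
\bibitem{vo} D. Voiculescu: Some results on norm-ideal perturbations of Hilbert space operators, \emph{J. Operator Theory} 2 (1979).
\end{thebibliography}

\end{document}
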